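# A short proof of the law of large numbers for general subtrees of a conditioned Galton–Watson tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janson proved that the number of copies of a fixed ordered tree in a critical Galton–Watson tree with $n$ vertices satisfies a law of large numbers in $L^1$, under a minimal moment condition. We give a short proof of the full theorem. A double count gives the mean exactly, and hence a sharp upper bound for it. Discarding all copies rooted at vertices with many descendants gives a matching lower bound in probability. Beyond the basic properties of Galton–Watson trees, we use only the classical local limit theorem and Hoeffding's inequality.

## 1. The theorem

All trees are rooted and ordered. The *degree* of a vertex is its number of children, and $|T|$ is the number of vertices of $T$. The *fringe subtree* $T^v$ consists of $v$ and all its descendants.

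Fix a tree $\mathbf t$ with vertices $1,\dots,k$ of degrees $d_1,\dots,d_k$, and put $\Delta=\max_i d_i$. A *copy* of $\mathbf t$ in $T$ is a connected subgraph that is isomorphic to $\mathbf t$ when it is rooted at its vertex nearest the root of $T$ and given the inherited order. Let $N_{\mathbf t}(T)$ be the number of copies, and let $n_{\mathbf t}(T)$ be the number that contain the root of $T$. Thus

$$
N_{\mathbf t}(T)=\sum_{v\in T}n_{\mathbf t}(T^v). \tag{1}
$$

Let $\xi$ have distribution $(p_j)_{j\ge0}$ with $\mathbb E\xi=1$. As in [8], we exclude the constant case $\xi\equiv1$, so $p_0>0$. Let $\mathcal T$ be the Galton–Watson tree with offspring distribution $\xi$:

$$
\mathbb P(\mathcal T=T)=\prod_{v\in T}p_{\deg v}.
$$

It is almost surely finite, and $\mathbb E|\mathcal T|=\infty$ because every generation has mean size $1$. Let $\mathcal T_n$ be $\mathcal T$ conditioned on $|\mathcal T|=n$. Statements about $\mathcal T_n$, and all limits, refer to those $n$ with $\mathbb P(|\mathcal T|=n)>0$.

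Put

$$
\mu:=\mathbb E\,n_{\mathbf t}(\mathcal T)=\prod_{i=1}^k\mathbb E\binom{\xi}{d_i}. \tag{2}
$$

To see the equality, let $\mathbf t_1,\dots,\mathbf t_d$ be the branches at the root of $\mathbf t$. A copy at the root of $\mathcal T$ is a choice of $d$ children of the root, together with a copy of $\mathbf t_j$ rooted at the $j$th chosen child for each $j$. Hence $\mathbb E\,n_{\mathbf t}(\mathcal T)=\mathbb E\binom\xi d\prod_j\mathbb E\,n_{\mathbf t_j}(\mathcal T)$, and (2) follows by induction.

**Theorem** (Janson [8, Theorem 1.1]). *If $\mathbb E\xi=1$ and $\mathbb E\xi^\Delta<\infty$, then $\mu<\infty$ and*

$$
\mathbb E\left|\frac{N_{\mathbf t}(\mathcal T_n)}{n}-\mu\right|\longrightarrow0 .
$$

*In particular, $N_{\mathbf t}(\mathcal T_n)/n\to\mu$ in probability and $\mathbb E N_{\mathbf t}(\mathcal T_n)/n\to\mu$.*

There is no aperiodicity assumption, and the variance of $\xi$ may be infinite when $\Delta\le1$.

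## 2. Previous work and what is new

To my knowledge, the only previous proof at this strength is Janson's [8]. It has five steps.

1. The Otter–Dwass formula gives an expression for $\mathbb E\,n_{\mathbf t}(\mathcal T_n)$.
2. The local limit theorem and an additional Fourier estimate give $\mathbb E\,n_{\mathbf t}(\mathcal T_n)=o(\sqrt n)$.
3. An adaptation of the proof of [7, Theorem 1.5(i)] gives convergence of $\mathbb E N_{\mathbf t}(\mathcal T_n)/n$.
4. Truncation and the law of large numbers for fringe subtrees ([7, Theorem 1.3]; see also [1, 6]) give convergence in probability.
5. Paths are treated separately, using local convergence of $\mathcal T_n$ to Kesten's infinite tree [6, Theorem 7.1].

Under stronger hypotheses more is known. Chyzak, Drmota, Klausner and Kok [4] proved asymptotic normality for patterns with prescribed internal degrees, which leads to a central limit theorem for $N_{\mathbf t}$ when $\xi$ is bounded [8, Section 5]. Rakotoniaina and Ralaivaosaona [11] recently proved a central limit theorem assuming $\mathbb E\xi^{2\Delta+1}<\infty$. These results do not reach the minimal moment condition.

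**What is new here is the proof.** Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and put

$$
S_n=\xi_1+\dots+\xi_n,\qquad W=\prod_{i=1}^k\binom{\xi_i}{d_i},
$$

so that $\mathbb EW=\mu$. The main step is the identity

$$
\frac{\mathbb E N_{\mathbf t}(\mathcal T_n)}{n}=\mathbb E\,[\,W\mid S_n=n-1\,]\qquad(n\ge k). \tag{3}
$$

Janson's formula for copies at the root contains an extra factor that is linear in the degrees. It costs one moment, and steps 2 and 3 are needed to recover that moment. When all copies are counted at once, as in (3), this factor is absent. So (3) and one inequality replace steps 1–3. A direct one-sided estimate, valid for every $\mathbf t$, replaces steps 4 and 5.

No limit theorem for random trees is quoted, and neither the cycle lemma nor the Otter–Dwass formula is assumed. We use two textbook results on independent sums.

**Local limit theorem** (Gnedenko; see [9, Theorem VII.1]). Suppose $0<\sigma^2=\operatorname{Var}\xi<\infty$, and let $h=\gcd\{j:p_j>0\}$. Then $S_n\in h\mathbb Z$ and, as $n\to\infty$ through all integers, uniformly in $j\in h\mathbb Z$,

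$$
\mathbb P(S_n=j)=\frac{h}{\sigma\sqrt{2\pi n}}\left(e^{-(j-n)^2/(2\sigma^2n)}+o(1)\right).
$$

**Hoeffding's inequality** [5]. If $Z_1,\dots,Z_m$ are i.i.d. with values in $[0,B]$, and $\delta>0$, then

$$
\mathbb P\Big(\frac1m\sum_{i=1}^m Z_i\le\mathbb EZ_1-\delta\Big)\le e^{-2m\delta^2/B^2}.
$$

**Sources of the ideas.** The counting method in Section 3 comes from Pitman's proof of Cayley's formula [10]; a version with prescribed degrees appears in Broutin and Marckert [2]. For first-moment formulas related to (3), with more restrictive notions of subtree, see [7, Lemma 5.1] and [3]. Lemma 2 is a known fact, proved here for completeness. Playing an exponential concentration bound against a subexponential conditioning, as in Lemma 3, is a standard device; see Stufler [12] for concentration of fringe subtree counts.

## 3. Upper bound for the mean

**Proof of (3).** Consider the ordered trees on the vertex set $\{1,\dots,n\}$ that contain $\mathbf t$, with its given labels $1,\dots,k$, as a copy. Give each the weight $\prod_v p_{\deg v}$. We compute their total weight in two ways.

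Ordered trees have no nontrivial automorphisms. So each of these labelled trees arises exactly once by choosing an unlabelled tree with $n$ vertices, choosing a copy of $\mathbf t$ in it, and labelling the other vertices with $k+1,\dots,n$. The total weight is therefore

$$
(n-k)!\;\mathbb E\big[N_{\mathbf t}(\mathcal T)\,\mathbf 1\{|\mathcal T|=n\}\big].
$$

Alternatively, first choose the degrees $x_1,\dots,x_n$, which must sum to $n-1$. Give each vertex $v$ a row of $x_v$ slots for its children. The edges of $\mathbf t$ can be installed, respecting their order, in $\prod_{i\le k}\binom{x_i}{d_i}$ ways. This leaves a forest with $n-k+1$ rooted components and $n-k$ empty slots.

Fill the empty slots in a fixed order. The vertices that may go in a slot are exactly the roots of the components not containing it: any other vertex already has a parent or would create a cycle. Each step merges two components, so there are successively $n-k,\ n-k-1,\dots,1$ choices. Summing over the degrees, the total weight is

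$$
(n-k)!\sum_{x_1+\dots+x_n=n-1}\ \prod_{i=1}^k\binom{x_i}{d_i}\prod_{v=1}^np_{x_v}
=(n-k)!\;\mathbb E\big[W\,\mathbf 1\{S_n=n-1\}\big].
$$

Hence

$$
\mathbb E\big[N_{\mathbf t}(\mathcal T)\,\mathbf 1\{|\mathcal T|=n\}\big]=\mathbb E\big[W\,\mathbf 1\{S_n=n-1\}\big].
$$

When $\mathbf t$ is a single vertex, this reads $n\,\mathbb P(|\mathcal T|=n)=\mathbb P(S_n=n-1)$. Dividing the general identity by this special case gives (3). ∎

**Lemma 1.** *If $\mathbb E\xi^\Delta<\infty$, then $\limsup_n \mathbb E N_{\mathbf t}(\mathcal T_n)/n\le\mu$.*

*Proof.* If $\Delta\le1$, then $\mu=1$ and $\mathbf t$ is a path. A copy is determined by its last vertex, so $N_{\mathbf t}(\mathcal T_n)\le n$.

If $\Delta\ge2$, then $\xi$ has finite variance. Since $S_n-S_k$ is independent of $\xi_1,\dots,\xi_k$, (3) gives

$$
\frac{\mathbb E N_{\mathbf t}(\mathcal T_n)}{n}\le\mu\,\frac{\max_j\mathbb P(S_{n-k}=j)}{\mathbb P(S_n=n-1)}.
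$$

The denominator is positive, so $n-1\in h\mathbb Z$. By the local limit theorem, the numerator and denominator of the last fraction are both asymptotic to $h/(\sigma\sqrt{2\pi n})$. ∎

## 4. Lower bound in probability

This section uses no moment assumption beyond $\mathbb E\xi=1$.

**Lemma 2.** $\mathbb P(|\mathcal T|=n)=e^{-o(n)}$.

*Proof.* Put $u_a=\mathbb P(|\mathcal T|=a+1)/p_0$ for $a\ge0$. Take a tree with $a$ edges and replace its last vertex in depth-first order, a leaf, by a tree with $b$ edges. For fixed $a$ and $b$ this operation is injective, and it removes one factor $p_0$ from the product of the two probabilities. Hence $u_{a+b}\ge u_au_b$.

Fix $\theta\in(0,1)$. Since $\sum_a(a+1)u_a=\mathbb E|\mathcal T|/p_0=\infty$, some $a\ge1$ satisfies $u_a\ge\theta^a$. Whenever $u_m>0$, write $m=r+qa$, where $r$ is the least nonnegative integer with $r\equiv m\pmod a$ and $u_r>0$. At most $a$ values of $r$ occur, so

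$$
u_m\ge u_ru_a^{\,q}\ge c\,\theta^m
$$

with $c>0$ independent of $m$. Since $\theta<1$ was arbitrary, the lemma follows. ∎

**Lemma 3.** *For every real $b<\mu$, the probability $\mathbb P\big(N_{\mathbf t}(\mathcal T_n)\le bn\big)$ tends to $0$ exponentially fast.*

*Proof.* For $i\ge1$, build a tree $\tau_i$ by assigning the degrees $\xi_i,\xi_{i+1},\dots$ to its vertices in depth-first order until the tree is complete. Each $\tau_i$ is distributed as $\mathcal T$. In depth-first order, each vertex is immediately followed by its descendants. So if $|\tau_1|=n$, the fringe subtrees of $\tau_1$ are exactly $\tau_1,\dots,\tau_n$.

By (2) and monotone convergence, we can fix $L$ so large that the identically distributed variables

$$
Y_i=n_{\mathbf t}(\tau_i)\,\mathbf 1\{|\tau_i|\le L\}
$$

have mean greater than $b$. They are bounded, because there are finitely many trees with at most $L$ vertices. By (1),

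$$
N_{\mathbf t}(\tau_1)\ge Y_1+\dots+Y_n\qquad\text{on the event }\{|\tau_1|=n\}.
$$

For $n\ge L$, split $\{1,\dots,n\}$ into its $L$ residue classes modulo $L$. Each class has at least $\lfloor n/L\rfloor$ elements. The $Y_i$ within a class are independent, because $Y_i$ depends only on $\xi_i,\dots,\xi_{i+L-1}$. If $Y_1+\dots+Y_n\le bn$, then the average over some class is at most $b$. Hoeffding's inequality therefore gives a constant $\gamma>0$ such that

$$
\mathbb P\big(N_{\mathbf t}(\mathcal T_n)\le bn\big)
\le\frac{\mathbb P(Y_1+\dots+Y_n\le bn)}{\mathbb P(|\mathcal T|=n)}
\le\frac{L\,e^{-\gamma\lfloor n/L\rfloor}}{\mathbb P(|\mathcal T|=n)}.
$$

Now apply Lemma 2. ∎

## 5. Proof of the theorem

By (2), $\mathbb E\xi^\Delta<\infty$ implies $\mu<\infty$. Put $X_n=N_{\mathbf t}(\mathcal T_n)/n\ge0$. For every $\varepsilon>0$,

$$
\mathbb E|X_n-\mu|
=(\mathbb EX_n-\mu)+2\,\mathbb E(\mu-X_n)^+
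\le(\mathbb EX_n-\mu)+2\varepsilon+2\mu\,\mathbb P(X_n\le\mu-\varepsilon).
$$

By Lemmas 1 and 3, the right side has upper limit at most $2\varepsilon$. Since $\varepsilon$ is arbitrary, $\mathbb E|X_n-\mu|\to0$. ∎

**Remark.** The proof also shows that the moment condition is necessary. If $\mathbb E\xi^\Delta=\infty$, then $\xi$ is unbounded, so every factor in (2) is positive and at least one is infinite. Lemma 3 then applies to every real $b$, and $N_{\mathbf t}(\mathcal T_n)/n\to\infty$ in probability.
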